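\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NRD}{\mathsf{NRD}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\pA}{\mathbf{A}}
\newcommand{\pC}{\mathbf{C}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Linear Non-Redundancy for Symmetric Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of constraints is non-redundant when none of them follows from the others. It has been conjectured that the non-redundant systems over a finite relation have linear size exactly when the relation has a Mal'tsev extension. We prove this for symmetric relations, of every arity and over every finite domain. In arity at least three, such a relation has linear non-redundancy precisely when it is defined by one equation $f(x_1)+\dots+f(x_r)=0$ in a finite abelian group. The lower bound comes from a construction that turns derivations with the partial Mal'tsev operation into dense non-redundant instances, using finite groups without short coset cycles. It also proves the conjecture for relations whose values are connected by changes of two coordinates. The conjecture for arbitrary relations is not settled here.
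\end{abstract}

\maketitle

\section{Introduction}

A system of linear equations in $n$ unknowns is equivalent to a subsystem with at most $n+1$ equations. Other kinds of constraint behave differently: among the clauses $x_i\vee x_j$ with $i<j$, none can be dropped without gaining a solution. The \emph{non-redundancy} $\NRD(R,n)$ of a relation $R$ is the largest number of $R$-constraints on $n$ variables of which none follows from the rest. It was introduced by Bessiere, Carbonnel and Katsirelos~\cite{BCK20} in the study of learning, and it governs sparsification~\cite{BG25} and streaming~\cite{SV26a}. A central question is which relations share with linear equations the bound $O(n)$.

The known examples have a common explanation. A \emph{Mal'tsev operation} is a ternary operation with $\mu(a,b,b)=\mu(b,b,a)=a$, such as $a-b+c$. If $R$ is the restriction of a relation, on a larger finite domain, that is closed under a Mal'tsev operation, then its non-redundancy is linear~\cite{LW20,BCK20}. Such \emph{Mal'tsev extensions} have been conjectured to account for all linear cases; see \cite[\S1]{BGJLW26} and \cite[\S1.2]{BGP26}. The difficulty is that an extension may fail to exist only because of a long chain of cancellations among the tuples of $R$. That chain is a single sparse configuration, whereas a lower bound requires instances of unbounded density.

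We consider \emph{symmetric} relations, which depend only on how often each value occurs. Their instances are the colouring problems on uniform hypergraphs in which one prescribes the multisets of colours allowed on an edge. On the Boolean domain they were classified by Chen, Jansen and Pieterse~\cite{CJP20}, who showed that a symmetric relation is either defined by linear equations or expresses a clause $x\vee y$. In that setting three tuples always suffice to exhibit the obstruction. On larger domains they do not (Example~\ref{ex:grid}).

\medskip
\textbf{Our contribution} is the classification on all finite domains. We show that a non-empty symmetric relation of arity $r\geq 3$ either is the solution set of one equation
\[
f(x_1)+\dots+f(x_r)=0
\]
in a finite abelian group, or has $\NRD(R,n)/n\to\infty$ and no Mal'tsev extension. The proof uses only one consequence of symmetry, which we call \emph{exchange-connectedness}, and so it covers many relations with no symmetry.

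The main tool is the \emph{partial} Mal'tsev operation, which is defined only where the two identities force its value. It may detect nothing when applied to $R$ itself. We apply it instead to the relation obtained by joining copies of $R$ along their first two coordinates and hiding those coordinates. There it accounts for every affine dependency of $R$. We then show that any derivation with the partial operation can be laid out on a finite group so that its conclusion appears at the identity, while tuples of the relation appear everywhere else. Translating this picture around the group gives each constraint its own witness.

In summary, the paper contains:
\begin{itemize}
\item a derivation of affine dependencies by the partial Mal'tsev operation (Proposition~\ref{prop:rewrite});
\item a realisation of such derivations in finite groups, valid for arbitrary relations (Proposition~\ref{prop:realise});
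\item the classification of symmetric, and of exchange-connected, relations with linear non-redundancy or linear chain length (Theorem~\ref{thm:main}).
\end{itemize}

\paragraph{Related work.}
Relations of arity two were classified in~\cite{BCK20}, so we assume $r\geq3$ throughout. Symmetric Boolean relations are treated in~\cite{CJP20}, their weighted sparsifiers in~\cite{KPS24}, and their exact growth rates in low arity in~\cite{SV26b}. Earlier superlinear lower bounds come from gadget reductions and extremal graph theory~\cite{Car22,BG25,BGJLW25,BGJLW26}. In particular, graphs of large girth are used in~\cite{BGJLW25} for binary promise relations, and we use them similarly for two of our $r$ coordinates.

Mal'tsev extensions are in general more powerful than abelian ones~\cite{BGJLW25}, although the two agree on the Boolean domain~\cite{BGJLW25} and in arity three~\cite{BGP26}. That they agree for symmetric relations is the easy part of our theorem, and it parallels a result on symmetric XOR games~\cite{WHKN19}. The finite groups we need were constructed by Otto~\cite{Ott12} for use in finite model theory. Our Lemma~\ref{lem:refine} is in the spirit of the analysis of coset paths by Canavoi and Otto~\cite{CO17}. We also use Simon's theorem~\cite{Sim75}, checking its hypothesis through confluence as in~\cite{KP13}.

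\paragraph{Structure of the paper.}
Definitions and quoted results are collected in \S\ref{sec:background}. In \S\ref{sec:exchange} we reduce symmetric relations to exchange-connected ones. The derivations are found in \S\ref{sec:rewriting} and realised in finite groups in \S\ref{sec:groups}. The two are combined in \S\ref{sec:main}.

\section{Background material}\label{sec:background}

\subsection{Non-redundancy}
Let $D$ be a finite set, let $r\geq 3$, and let $R\subseteq D^r$ be non-empty. We write $[r]=\{1,\dots,r\}$.

\begin{definition}
An \emph{instance} is a finite set $V$ of variables together with a set of \emph{constraints} $e\in V^r$. An assignment $\varphi\colon V\to D$ \emph{satisfies} $e$ if $\varphi(e)\in R$. The instance is \emph{non-redundant} if for each constraint there is an assignment that violates it and satisfies all the others. We write $\NRD(R,n)$ for the largest size of a non-redundant instance with at most $n$ variables.

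A \emph{chain} is a sequence of constraints $e_1,\dots,e_m$ such that, for each $k$, some assignment satisfies $e_1,\dots,e_{k-1}$ and violates $e_k$. The \emph{chain length} $\CL(R,n)$ is the greatest length of a chain on at most $n$ variables.
\end{definition}

Any ordering of a non-redundant instance is a chain, so $\NRD(R,n)\leq\CL(R,n)$.

\subsection{Affine relations and Mal'tsev extensions}
For $x\in D^r$, let $\chi(x)\in\Z^{[r]\times D}$ be the indicator vector of $\{(i,x_i):i\in[r]\}$.

\begin{definition}
The \emph{affine hull} $R^\sharp$ is the set of $t\in D^r$ for which $\chi(t)$ lies in the subgroup generated by $\chi(R)$. We call $R$ \emph{affine} if $R=R^\sharp$.
\end{definition}

\begin{observation}\label{obs:hull}
Let $D_i$ be the $i$th projection of $R$, and let $t\in R^\sharp$. Then $t_i\in D_i$ for all $i$. Moreover, if $f_i\colon D_i\to A$ are maps to an abelian group with $\sum_i f_i(x_i)=0$ for every $x\in R$, then $\sum_i f_i(t_i)=0$.
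\end{observation}

\begin{definition}
A \emph{Mal'tsev extension} of $R$ is a relation $S\subseteq E^r$, with $D\subseteq E$ and $S\cap D^r=R$, that is closed under a Mal'tsev operation on $E$ applied coordinatewise. It is \emph{finite} if $E$ is finite.
\end{definition}

The following is standard~\cite{LW20,BCK20}; we include the short proof.

\begin{lemma}\label{lem:affine}
An affine relation has a finite Mal'tsev extension and linear chain length.
\end{lemma}
\begin{proof}
The finitely many vectors $\chi(t)$ with $t\notin R$ are non-zero in $\Z^{[r]\times D}/\langle\chi(R)\rangle$. This group is finitely generated abelian, so they remain non-zero in some finite quotient $A$. Hence $R=\{x:\sum_i f_i(x_i)=0\}$ for maps $f_i\colon D\to A$.

Embed $D$ in $E=A^r\times(\Z/2)^D$ by sending $a$ to $(f_1(a),\dots,f_r(a))$ paired with the indicator of $a$. The tuples $(u_1,\dots,u_r)\in E^r$ with $\sum_i (u_i)_i=0$ form a subgroup, which is a finite Mal'tsev extension.

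An assignment $\varphi$ determines the element $(f_i(\varphi(v)))_{v,i}$ of $A^{V\times[r]}$. It satisfies a constraint exactly when this element lies in the kernel of a homomorphism to $A$ determined by the constraint. Along a chain the intersections of these kernels strictly decrease, so $\CL(R,n)\leq rn\log_2|A|$.
\end{proof}

To deal with infinite extensions, and only for that purpose, we use the following.

\begin{theorem}[\cite{BGJLW25}]\label{thm:coset}
If $R$ has a Mal'tsev extension, then there are a group $H$, a map $\sigma\colon D\to H$ and a coset $C$ of a subgroup of $H^r$ such that $R=\{x\in D^r:\sigma(x)\in C\}$.
\end{theorem}

\subsection{Acyclic groups}
Let $I$ be a finite set and let $G$ be a group generated by subgroups $G_i$, $i\in I$. For $A\subseteq I$ we write $G_A$ for the subgroup generated by the $G_i$ with $i\in A$.

\begin{definition}\label{def:acyclic}
The group $G$, with these subgroups, is \emph{$N$-acyclic} if the following holds for $2\leq m\leq N$. Whenever $h_1\cdots h_m=1$ with $h_j\in G_{A_j}$, there is a $j$ such that
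\[
h_j\in G_{A_{j-1}\cap A_j}\,G_{A_j\cap A_{j+1}},
\]
where indices are read modulo $m$.
\end{definition}

In Otto's terminology, this says that there are no coset cycles of length at most $N$.

\begin{theorem}[Otto~\cite{Ott12}; see also \cite{Ott18}]\label{thm:otto}
For every finite $I$ and all $q,N$, there is a finite $N$-acyclic group $G$ with $|G_i|\geq q$ for all $i\in I$.
\end{theorem}

Otto states the theorem for groups generated by any prescribed finite set of distinct involutions. For the form above, take the generating set $I\times[q]$ and let $G_i$ be generated by $\{i\}\times[q]$.

\subsection{Simon's theorem}
A monoid $M$ is \emph{$\mathcal J$-trivial} if $MaM=MbM$ implies $a=b$. For finite $M$, this is equivalent to requiring that each of $aM=bM$ and $Ma=Mb$ implies $a=b$. A \emph{subword} is a subsequence, not necessarily contiguous.

\begin{theorem}[Simon~\cite{Sim75}]\label{thm:simon}
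Let $I$ be finite and let $\eta\colon I^*\to M$ be a homomorphism to a finite $\mathcal J$-trivial monoid. There is a $K\geq1$ such that any two words with the same subwords of length at most $K$ have the same image under $\eta$.
\end{theorem}

\section{Symmetry and exchange}\label{sec:exchange}

A relation is \emph{symmetric} if it is invariant under all permutations of its coordinates. What we need from symmetry is that two entries of a tuple can be changed while the others stay fixed.

\begin{definition}\label{def:exchange}
Let $Q\subseteq D^r$ be non-empty, with projections $D_1,\dots,D_r$. An \emph{$\{i,j\}$-exchange} is a pair $x,y\in Q$ that agree outside the coordinates $i$ and $j$. We call $Q$ \emph{exchange-connected} if, for all $i\neq j$, the pairs $\{x_i,y_i\}$ arising from $\{i,j\}$-exchanges form a connected graph on $D_i$.
\end{definition}

This property is preserved when arbitrary tuples of $\prod_i D_i$ are added to $Q$, so it imposes no symmetry. The \emph{histogram} $h(x)\in\Z^D$ of a tuple $x$ counts the occurrences of each value.

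\begin{lemma}\label{lem:symmetric}
Let $R$ be symmetric and let $t\in D^r$. The following are equivalent:
\begin{enumerate}
\item $t\in R^\sharp$;
\item $h(t)$ lies in the subgroup generated by $h(R)$;
\item $t\in Q^\sharp$ for some exchange-connected $Q\subseteq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are immediate. Assume (2), and write $h(t)=\sum_{x\in R}\lambda_x h(x)$ with $\lambda_x\in\Z$.

Form a graph on the values used by $R$, joining two of them when they occur in a common tuple. For a component $C$, the number of entries of $t$ in $C$ is $r\sum_{x\in R\cap C^r}\lambda_x$, and so it is $0$ or $r$. Thus $t\in C^r$ for one component $C$. With $Q=R\cap C^r$ we have
\begin{equation}\label{eq:histogram}
h(t)=\sum_{x\in Q}\lambda_x h(x),\qquad \sum_{x\in Q}\lambda_x=1.
\end{equation}

Let $a\neq b$ be adjacent in $C$, and let $i\neq j$. Some tuple of $Q$ has $a$ in place $i$ and $b$ in place $j$, and swapping these entries gives an $\{i,j\}$-exchange. Hence $Q$ is exchange-connected.

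Let $f_i(a)$ be the class of the basis vector $(i,a)$ in $\Z^{[r]\times C}/\langle\chi(Q)\rangle$. The same swap shows that $f_i(a)-f_j(a)=f_i(b)-f_j(b)$, so $f_i-f_1$ is constant on $C$. It follows that, for $x\in C^r$, the sum $\sum_i f_i(x_i)$ is an additive function of $h(x)$ plus a constant. It vanishes on $Q$, and therefore at $t$ by \eqref{eq:histogram}. Thus $t\in Q^\sharp$.
\end{proof}

Exchanges also make group extensions commutative, by the usual commutator argument for subdirect products.

\begin{lemma}\label{lem:nomaltsev}
Suppose that $Q\subseteq R$, where $Q$ is exchange-connected and $R$ has a Mal'tsev extension. Then $Q^\sharp\subseteq R$.
\end{lemma}
\begin{proof}
Take $H,\sigma,C$ as in Theorem~\ref{thm:coset}, and fix $o\in Q$. Let $U\leq H^r$ be generated by the elements $\sigma(x)\sigma(o)^{-1}$ with $x\in Q$, and let $H_i$ be its $i$th projection. Then $U\sigma(o)\subseteq C$.

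An $\{i,j\}$-exchange $x,y$ gives an element $\sigma(x)\sigma(y)^{-1}$ of $U$ supported on $\{i,j\}$. By connectedness, the elements of $U$ supported on $\{i,j\}$ project onto $H_i$. For distinct $i,j,k$, the commutator of elements supported on $\{i,j\}$ and on $\{i,k\}$ is supported on $\{i\}$. Hence $U$ contains $\prod_i[H_i,H_i]$, and $A=(\prod_i H_i)/U$ is an abelian group.

Let $f_i(a)\in A$ be the class of $\sigma(a)\sigma(o_i)^{-1}$, placed in coordinate $i$. Then $\sum_i f_i(x_i)=0$ on $Q$. For $t\in Q^\sharp$, Observation~\ref{obs:hull} gives $\sigma(t)\in U\sigma(o)$, so $t\in R$.
\end{proof}

\section{Rewriting with the partial Mal'tsev operation}\label{sec:rewriting}

\subsection{Derivations}
The \emph{partial Mal'tsev operation}~\cite{LW20} is given by
\[
\mu(a,b,b)=a,\qquad \mu(b,b,c)=c,
\]
and is undefined otherwise. It is defined on three tuples when it is defined in every coordinate. One can read $\mu(s,y,z)$ as the application of a rule $y\to z$ to $s$: wherever $y$ and $z$ differ, $s$ must agree with $y$, and it is overwritten there by $z$.

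\begin{definition}
Let $P\subseteq\prod_{i\in I}D_i$. A \emph{$P$-step} leads from a tuple $s$ to $\mu(s,y,z)$, where $y,z\in P$ and the result is defined. A tuple is \emph{derivable from $P$} if it is reached from an element of $P$ by finitely many $P$-steps.
\end{definition}

A step is undone by exchanging $y$ and $z$, so being joined by $P$-steps is an equivalence relation.

\begin{example}\label{ex:grid}
Let $D=[r]\times[r]$. Let $R$ consist of the tuples that list, in any order, the cells of a column or of a row other than the first. The histogram of the first row is the sum of the columns minus the other rows, so $R$ is not affine.

Nevertheless, nothing new is derivable from $R$. Suppose that $\mu(x,y,z)$ is defined for $x,y,z\in R$. Its histogram is $h(x)-h(y)+h(z)$. Since $r\geq3$, the tuple $y$ agrees in two places with one of $x$ and $z$, and so lists the same line as that tuple. The result therefore lists the same line as the other one.
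\end{example}

\subsection{Loops and their traces}
For the rest of the section, fix an exchange-connected relation $Q$, with projections $D_i$, and a tuple $o\in Q$.

Let $B$ be the bipartite multigraph on $D_1\sqcup D_2$ that has an edge between $x_1$ and $x_2$ for each $x\in Q$. It has no isolated vertices. The two tuples of a $\{1,3\}$-exchange share their second entry, so $B$ is connected.

We record a walk in $B$ by its sequence of edges $(x^p)$, indexed by consecutive integers. We use even positions for steps from $D_2$ to $D_1$, and odd positions for steps from $D_1$ to $D_2$. Thus
\begin{equation}\label{eq:walk}
x^p_1=x^{p+1}_1\quad(p\text{ even}),\qquad x^p_2=x^{p+1}_2\quad(p\text{ odd}).
\end{equation}

\begin{definition}
A \emph{loop} is a sequence $X=(x^p)_{p\in\Z}$ in $Q$ that satisfies \eqref{eq:walk} and has $x^p=o$ for all but finitely many $p$. For $t\in\prod_i D_i$, a \emph{$t$-loop} is defined in the same way, except that $x^0=t$, which need not lie in $Q$.

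A \emph{string} is a family $s=(s^p_j)$, indexed by $p\in\Z$ and $3\leq j\leq r$, with $s^p_j\in D_j$ and with $s^p_j=o_j$ for all but finitely many $(p,j)$. The \emph{trace} $\overline X$ of a loop or $t$-loop is the string $(x^p_j)_{p\in\Z,\,j\geq3}$.
\end{definition}

Since $B$ is connected, every finite walk extends to a loop. We call $(s^p_j)_{p\in\Z}$ the \emph{$j$th track} of $s$, and $o_j$ its \emph{blank}. Two strings are \emph{equivalent} if they are joined by $P$-steps, where $P$ is the set of traces of loops and the coordinates are the pairs $(p,j)$.

Let $F_j$ be the free group on $D_j\setminus\{o_j\}$, in which we read $o_j$ as the identity. Put $F=F_3\times\dots\times F_r$. For a tuple $x$, write $\val{x}=(x_3,\dots,x_r)\in F$. The \emph{value} of a string $s$ is
\[
\prod_{p\in\Z}\,(s^p_3,\dots,s^p_r)^{(-1)^p}\in F,
\]
with the factors in increasing order of $p$. Values of finite walks and of segments of strings are defined by the same formula. Every element of $F$ is the value of a segment on any sufficiently long interval.

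\begin{lemma}\label{lem:value}
Strings with the same value are equivalent.
\end{lemma}
\begin{proof}
We first show that two adjacent equal entries $aa$ in track $j$ can be replaced by $bb$, for any $b\in D_j$, with nothing else changed. Let the positions be $p$ and $p+1$, and suppose that $p$ is even. By exchange-connectedness it suffices to treat the case where $x_j=a$ and $y_j=b$ for a $\{1,j\}$-exchange $x,y$.

Choose a loop $X$ with $x$ at both positions. Replacing these two entries by $y$ gives a loop $Y$, because $x_2=y_2$. The traces of $X$ and $Y$ differ only at $(p,j)$ and $(p+1,j)$, so the step $s\mapsto\mu(s,\overline X,\overline Y)$ makes the required replacement. For odd $p$, use $\{2,j\}$-exchanges.

We can now work in one track at a time. The replacements
\[
a\,o_j\,o_j\ \longleftrightarrow\ a\,a\,a\ \longleftrightarrow\ o_j\,o_j\,a
\]
move a letter by two places across blanks. Suppose that two successive non-blank letters cancel in $F_j$. They are then equal and separated by an even number of blanks, so we can make them adjacent and replace them by blanks. Hence we may assume that the track spells a reduced word.

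If two tracks spell the same reduced word, their $k$th non-blank letters are equal and have positions of the same parity, for every $k$. Move these letters to common positions far to the right, starting with the rightmost. The two tracks then coincide.
\end{proof}

\subsection{Deriving the affine hull}

\begin{proposition}\label{prop:rewrite}
For every $t\in Q^\sharp$ there is a $t$-loop whose trace is derivable from the set of traces of loops.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:value}, equivalence of strings induces an equivalence relation $\approx$ on $F$. The set
\[
W=\{w\in F: gwk\approx gk\text{ for all }g,k\in F\}
\]
is a normal subgroup of $F$. Put $A=F/W$. We show that $A$ is abelian and that $Q$ satisfies an equation in $A$.

\smallskip\noindent\emph{Step 1: the value of every loop lies in $W$.}
Let $X$ be a loop with value $w$, and let $O$ be the constant loop at $o$. Given $g,k\in F$, take a string $s$ that is blank on an interval containing all positions where $X\neq O$, and that has value $g$ to the left of this interval and $k$ to the right. Then $\mu(s,\overline O,\overline X)$ is defined and has value $gwk$.

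Consequently, all walks from $o_2$ to a vertex $v$ of $B$ have the same value $\pi(v)$ in $A$. We have $\pi(o_1)=\pi(o_2)=1$, and
\begin{equation}\label{eq:potential}
\pi(x_2)\,\val{x}=\pi(x_1)\qquad\text{in $A$, for all }x\in Q.
\end{equation}

\smallskip\noindent\emph{Step 2: if $x,y$ is a $\{1,2\}$-exchange, then $\pi(x_2)^{-1}\pi(y_2)$ is central in $A$.}
Let $g,h,k\in F$. Choose walks from $o_2$ to $x_2$ and from $o_2$ to $y_2$, with values $u$ and $u'$ in $F$. By going back and forth along $o$ at the start, we can give them the same length.

Let $X$ be the loop that follows the first walk, then traverses $x$ a large even number of times, and then follows the first walk backwards. Define $Y$ on the same intervals, using the second walk and $y$. Since $x$ and $y$ agree in coordinates $3,\dots,r$, the traces $\overline X$ and $\overline Y$ agree outside the two intervals occupied by the walks.

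Take a string $s$ that agrees with $\overline X$ on these two intervals, and has values $g$, $h$ and $k$ before, between and after them. Then $\mu(s,\overline X,\overline Y)$ is defined, and it shows that
\[
g\,uhu^{-1}\,k\ \approx\ g\,u'hu'^{-1}\,k.
\]
As $g$ and $k$ are arbitrary, $uhu^{-1}$ and $u'hu'^{-1}$ are equal in $A$. As $h$ is arbitrary, $u^{-1}u'$ is central in $A$.

\smallskip\noindent\emph{Step 3: $A$ is abelian.}
The $\{1,2\}$-exchanges connect $D_2$, so Step 2 shows that $\pi$ takes central values on $D_2$. For such an exchange $\val{x}=\val{y}$, so by \eqref{eq:potential} the element $\pi(x_1)^{-1}\pi(y_1)$ is also central. These exchanges connect $D_1$ as well, so $\pi$ takes central values on $D_1$. By \eqref{eq:potential}, every $\val{x}$ with $x\in Q$ is central.

These elements generate $F$. Indeed, for $j\geq 3$ and a $\{1,j\}$-exchange $x,y$, the element $\val{x}^{-1}\val{y}$ is $x_j^{-1}y_j$ in the factor $F_j$, and such elements generate $F_j$ by connectedness.

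\smallskip
Equation \eqref{eq:potential} is therefore an identity of the kind in Observation~\ref{obs:hull}. It follows that $\pi(t_2)\val{t}\pi(t_1)^{-1}=1$ in $A$. Form a $t$-loop by walking from $o_2$ to $t_2$, placing $t$ at position $0$, and walking from $t_1$ back to $o_2$. Its value lies in $W$, so its trace is equivalent to $\overline O$.
\end{proof}

\section{Realising derivations in finite groups}\label{sec:groups}

The intermediate tuples of a derivation need not belong to the relation. In this section we arrange its conclusion among tuples that do. No assumption is made on the relation.

\begin{proposition}\label{prop:realise}
Let $I$ be finite, let $P\subseteq\prod_{i\in I}D_i$, and let $s$ be derivable from $P$. There is an $N$ such that every $N$-acyclic group $G$, with subgroups $(G_i)_{i\in I}$, admits a map $\Phi\colon G\to\prod_{i\in I} D_i$ with the following properties:
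\begin{enumerate}
\item $\Phi(1)=s$;
\item $\Phi(g)\in P$ for all $g\neq1$;
\item for each $i\in I$, the entry $\Phi(g)_i$ depends only on the coset $gG_i$.
\end{enumerate}
\end{proposition}

We first construct such a labelling on words, and then transfer it to the group.

\subsection{The automaton of a derivation}
Write the derivation as
\[
s_0\in P,\qquad s_k=\mu(s_{k-1},y_k,z_k)\quad(1\leq k\leq n),\qquad s_n=s.
\]
In this subsection the $i$th entry of a tuple $y$ is written $y(i)$. Let $B_k=\{i:y_k(i)\neq z_k(i)\}$ for $k\geq 1$, and put $z_0=s_0$ and $B_0=I$. Let $\ell_k(i)$ be the largest $l\leq k$ with $i\in B_l$. By the definition of $\mu$,
\begin{equation}\label{eq:history}
s_k(i)=z_{\ell_k(i)}(i),\qquad\text{and}\qquad y_k(i)=s_{k-1}(i)\ \text{ if }k\geq1\text{ and } i\in B_k.
\end{equation}

Consider the linearly ordered set of states
\[
T>Z_n>Y_n>\dots>Z_1>Y_1>Z_0.
\]
We label $T$ by $s$, each $Z_k$ by $z_k$, and each $Y_k$ by $y_k$. A letter $i\in I$ acts on the right by
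\[
T\cdot i=Z_{\ell_n(i)},\qquad
Z_k\cdot i=\begin{cases}Z_k&i\in B_k,\\ Y_k&i\notin B_k,\end{cases}\qquad
Y_k\cdot i=\begin{cases}Z_{\ell_{k-1}(i)}&i\in B_k,\\ Y_k&i\notin B_k.\end{cases}
\]

\begin{observation}\label{obs:automaton}
Each letter acts idempotently and never increases the state. No transition enters $T$, and every other state has its label in $P$. By \eqref{eq:history} and the definition of $B_k$, the action of $i$ preserves the $i$th entry of the label.
\end{observation}

\begin{lemma}\label{lem:jtrivial}
The monoid $M$ of transformations generated by the letters is $\mathcal J$-trivial.
\end{lemma}
\begin{proof}
Fix a non-empty $J\subseteq I$, and let $\lambda_k$ be the largest $l\leq k$ with $J\subseteq B_l$. Define a map $\rho_J$ on states as follows. Put $\rho_J(T)=Z_{\lambda_n}$. If $J\cap B_k=\varnothing$, send both $Z_k$ and $Y_k$ to $Y_k$. Otherwise put $\rho_J(Z_k)=Z_{\lambda_k}$ and, for $k\geq1$, $\rho_J(Y_k)=Z_{\lambda_{k-1}}$.

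We claim that $\rho_J(S\cdot i)=\rho_J(S)$ for every state $S$ and every $i\in J$. For the transitions out of $T$ and $Y_k$, this holds because $i\in B_{\ell_m(i)}$ and $\lambda_{\ell_m(i)}=\lambda_m$ for every $m$. For the transition from $Z_k$ to $Y_k$ we have $i\notin B_k$, so $\lambda_k=\lambda_{k-1}$, and the claim holds in both cases of the definition.

The states fixed by all letters of $J$ are the $Z_k$ with $J\subseteq B_k$ and the $Y_k$ with $J\cap B_k=\varnothing$. All of these are fixed by $\rho_J$. Now let $w$ be a word whose set of letters is $J$. For large $m$, the state $S\cdot w^m$ is fixed by $w$. It is then fixed by each letter of $w$, since letters never increase the state. Hence $S\cdot w^m=\rho_J(S\cdot w^m)=\rho_J(S)$, that is, $w^m$ acts as $\rho_J$.

Suppose that $a=ub$ and $b=va$ in $M$, where $u$ and $v$ are words. If both words are empty then $a=b$. Otherwise let $J$ be the set of letters of $uv$. Then $a=(uv)^m a=\rho_J a$ for large $m$, and $v\rho_J=\rho_J$ by the claim. Therefore $b=v\rho_J a=\rho_J a=a$.

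Finally, if $a=bu$ and $b=av$, then $S\cdot a\leq S\cdot b\leq S\cdot a$ for every state $S$, so again $a=b$.
\end{proof}

\subsection{Patterns}
A \emph{pattern} is a sequence $\pA=(A_1,\dots,A_m)$ of subsets of $I$, of length $|\pA|=m\geq0$. It defines a language and a subset of $G$:
\[
L(\pA)=A_1^*\cdots A_m^*,\qquad G(\pA)=G_{A_1}\cdots G_{A_m}.
\]
For the empty pattern, these consist of the empty word and of the identity, respectively. A word $i_1\cdots i_l$ \emph{spells} $g$ if $g\in G_{i_1}\cdots G_{i_l}$. Thus $g\in G(\pA)$ exactly when some word of $L(\pA)$ spells $g$.

\begin{lemma}\label{lem:patterns}
There is a $K\geq1$ such that the state $T\cdot w$ is determined by the set of patterns $\pA$ with $|\pA|\leq K$ and $w\in L(\pA)$.
\end{lemma}
\begin{proof}
Take $K$ from Theorem~\ref{thm:simon}, which applies by Lemma~\ref{lem:jtrivial}. Let $\widehat w$ be obtained from $w$ by repeating each letter $K$ times. By idempotence, $w$ and $\widehat w$ act in the same way. It therefore suffices to show, for $1\leq k\leq K$, that
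\[
i_1\cdots i_k\text{ is not a subword of }\widehat w
\quad\Longleftrightarrow\quad
w\in(I\setminus\{i_1\})^*\cdots(I\setminus\{i_k\})^*.
\]
The word $i_1\cdots i_k$ is a subword of $\widehat w$ exactly when $w$ has these letters at positions $p_1\leq\dots\leq p_k$.

If $w=w_1\cdots w_k$ with each $w_j$ avoiding $i_j$, then by induction $p_j$ would lie beyond $w_j$, which is impossible for $j=k$. Conversely, if there are no such positions, choose $p_1,p_2,\dots$ as early as possible until this fails. Cutting $w$ just before each chosen position, and adding empty factors at the end, gives the required factorisation.
\end{proof}

\begin{lemma}\label{lem:refine}
Let $G$ be $N$-acyclic, and let $g\in G(\pA)\cap G(\pA')$ with $|\pA|+|\pA'|\leq N$. There is a pattern $\pC$ with $|\pC|\leq|\pA|+|\pA'|$ such that $g\in G(\pC)$ and $L(\pC)\subseteq L(\pA)\cap L(\pA')$.
\end{lemma}
\begin{proof}
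We use induction on $m+m'$, where $m=|\pA|$ and $m'=|\pA'|$. If either length is zero, then $g=1$ and the empty pattern works.

Otherwise write $g=h_1\cdots h_m=h'_1\cdots h'_{m'}$ according to the two patterns, and apply acyclicity to
\[
h_1\cdots h_m\,(h'_{m'})^{-1}\cdots(h'_1)^{-1}=1.
\]
Exchanging the two patterns if necessary, we obtain $h_j=ab$ with $a\in G_{A_j\cap A^-}$ and $b\in G_{A_j\cap A^+}$, where
\[
A^-=\begin{cases}A_{j-1}&j>1,\\ A'_1&j=1,\end{cases}\qquad
A^+=\begin{cases}A_{j+1}&j<m,\\ A'_{m'}&j=m.\end{cases}
\]
If $j>1$, absorb $a$ into $h_{j-1}$. If $j=1$, multiply both $g$ and $h'_1$ on the left by $a^{-1}$. Likewise, absorb $b$ into $h_{j+1}$ if $j<m$, and multiply both $g$ and $h'_{m'}$ on the right by $b^{-1}$ if $j=m$. The resulting element lies in $G(\pA^\circ)\cap G(\pA')$, where $\pA^\circ$ is $\pA$ with $A_j$ removed.

By induction we obtain a pattern $\pC^\circ$ for this element. Form $\pC$ from it by prepending $A_1\cap A'_1$ if $j=1$, and appending $A_m\cap A'_{m'}$ if $j=m$. Then $g\in G(\pC)$ and $L(\pC)\subseteq L(\pA)\cap L(\pA')$. The length increases by at most one unless $m=1$. In that case $\pC^\circ$ is empty, and $|\pC|=2\leq m+m'$.
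\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realise}]
Take $K$ from Lemma~\ref{lem:patterns}, and let $N$ be the sum of the lengths of all patterns of length at most $K$.

Let $g\in G$. Apply Lemma~\ref{lem:refine} successively to the patterns $\pA$ with $|\pA|\leq K$ and $g\in G(\pA)$; there is at least one, namely $(I)$. This gives a word $w_g$ that spells $g$ and lies in all their languages. Hence
\begin{equation}\label{eq:transfer}
w_g\in L(\pA)\iff g\in G(\pA)\qquad\text{whenever }|\pA|\leq K.
\end{equation}

Let $\Phi(g)$ be the label of $T\cdot w_g$. By \eqref{eq:transfer} for the empty pattern, $w_g$ is empty exactly when $g=1$. Together with Observation~\ref{obs:automaton}, this gives (1) and (2).

For (3), let $i\in I$ and $|\pA|\leq K$. The word $w_g\,i$ lies in $L(\pA)$ exactly when there is a $j$ with $i\in A_j$ and $w_g\in A_1^*\cdots A_j^*$. By \eqref{eq:transfer}, the last condition says that $g\in G_{A_1}\cdots G_{A_j}$. Since $i\in A_j$, it depends only on $gG_i$. By Lemma~\ref{lem:patterns}, the state $T\cdot w_g\,i$ depends only on $gG_i$. The $i$th entry of its label is $\Phi(g)_i$.
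\end{proof}

\section{The Classification Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $D$ be finite, let $r\geq3$, and let $R\subseteq D^r$ be a non-empty relation that is symmetric or exchange-connected. The following are equivalent:
\begin{enumerate}
\item $\NRD(R,n)=O(n)$;
\item $\CL(R,n)=O(n)$;
\item $R$ has a Mal'tsev extension;
\item $R$ has a finite Mal'tsev extension;
\item $R$ is affine.
\end{enumerate}
If these conditions fail, then $\NRD(R,n)/n\to\infty$. For symmetric $R$ they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{5}
\item there are a finite abelian group $A$ and a map $f\colon D\to A$ such that
\[
R=\{x\in D^r: f(x_1)+\dots+f(x_r)=0\}.
\]
\end{enumerate}
\end{theorem}

It remains to construct the dense instances. A graph of large girth will give high degree to the variables in the first two coordinates, and an acyclic group will do so for all the others.

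\begin{proposition}\label{prop:lower}
Let $Q\subseteq R\subseteq D^r$, where $Q$ is exchange-connected and $Q^\sharp\not\subseteq R$. Then $\NRD(R,n)/n\to\infty$.
\end{proposition}
\begin{proof}
Fix $t\in Q^\sharp\setminus R$ and $q\geq 2$. We use the notation of \S\ref{sec:rewriting}.

\smallskip\noindent\emph{From loops to a cycle.}
Proposition~\ref{prop:rewrite} provides a $t$-loop and a derivation of its trace that uses finitely many loops. Choose $d\geq2$ so large that all these sequences equal $o$ whenever $|p|\geq d-1$. Restrict them to $-d<p\leq d$, and read positions modulo $2d$. Condition \eqref{eq:walk} then holds cyclically, and the derivation remains valid.

\smallskip\noindent\emph{From the cycle to a graph.}
Let $H$ be a finite simple bipartite graph, with parts $V_1,V_2$ and edge set $E$, of minimum degree at least $q$ and girth at least $2d$. Such a graph exists by~\cite{ES63}, after passing to a bipartite double cover.

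A \emph{labelling} of $H$ assigns a tuple to each edge, in such a way that edges meeting in $V_1$ have the same first entry and edges meeting in $V_2$ have the same second entry. Its \emph{trace} is the family of the remaining entries, indexed by
\[
I=E\times\{3,\dots,r\}.
\]
Let $P$ be the set of traces of labellings that take all their values in $Q$.

Fix an edge $e=uv$ with $u\in V_1$. Let $\delta$ denote distance from $u$ in $H-e$, which may be infinite. Give a vertex $w$ the \emph{height} $\min(\delta(w),2d-2)$ if $w\in V_1$, and $\min(\delta(w),2d-1)$ if $w\in V_2$. Then $u$ has height $0$, and the girth condition gives $v$ height $2d-1$. Each edge $\ell\neq e$ joins heights $p-1$ and $p$ for some $p=p(\ell)\in\{1,\dots,2d-1\}$. Put $p(e)=0$.

Every cyclic sequence $(x^p)$ satisfying \eqref{eq:walk} now gives a labelling $\ell\mapsto x^{p(\ell)}$. The $t$-loop gives a labelling $\psi_e$ that has value $t$ at $e$ and values in $Q$ elsewhere. The other loops give labellings with all values in $Q$. Steps are computed coordinatewise, so they remain valid when coordinates are repeated or omitted. Hence the trace of $\psi_e$ is derivable from $P$.

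\smallskip\noindent\emph{From the graph to an instance.}
Choose $N$ large enough for Proposition~\ref{prop:realise} to apply to the trace of $\psi_e$ for every $e\in E$. By Theorem~\ref{thm:otto} there is a finite $N$-acyclic group $G$ with $|G_i|\geq q$ for all $i\in I$. Let $\Phi_e$ be the resulting map for the edge $e$.

The variables of the instance are:
\begin{itemize}
\item the pairs $(g,w)$ with $g\in G$ and $w\in V_1\sqcup V_2$;
\item the pairs $(i,gG_i)$ with $i\in I$ and $gG_i$ a left coset of $G_i$.
\end{itemize}
For each $g\in G$ and each edge $\ell=w_1w_2$, with $w_1\in V_1$ and $w_2\in V_2$, there is a constraint $c(g,\ell)$. Its first two variables are $(g,w_1)$ and $(g,w_2)$. For $j\geq3$, its $j$th variable is $(i,gG_i)$ with $i=(\ell,j)$. These constraints are distinct, and every variable occurs in at least $q$ of them. So if there are $n_0$ variables, there are at least $qn_0/r$ constraints.

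\smallskip\noindent\emph{The witnesses.}
Fix a constraint $c(g_0,e)$. Put $\theta_{g_0}=\psi_e$, whose trace is $\Phi_e(1)$. For $g\neq g_0$ we have $\Phi_e(g_0^{-1}g)\in P$, so we can choose a labelling $\theta_g$ with this trace and with values in $Q$. Assign to the variables of $c(g,\ell)$ the entries of $\theta_g(\ell)$.

This assignment is well defined on a variable $(g,w)$ because $\theta_g$ is a labelling. It is well defined on a variable $(i,gG_i)$ because $\Phi_e(g_0^{-1}g)_i$ depends only on $gG_i$. It gives $c(g_0,e)$ the value $t\notin R$, and gives every other constraint a value in $Q\subseteq R$. The instance is therefore non-redundant.

Each variable occurs in only one of the $r$ places, so assigning $o_j$ to all variables in place $j$ satisfies the whole instance. It follows that disjoint unions of copies of the instance are non-redundant. Thus $\NRD(R,n)\geq\lfloor n/n_0\rfloor\,qn_0/r$, which gives $\liminf_n\NRD(R,n)/n\geq q/r$. Since $q$ was arbitrary, the result follows.
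\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $R$ is affine, then (1)--(4) hold by Lemma~\ref{lem:affine}.

Suppose that $R$ is not affine. Then there is an exchange-connected $Q\subseteq R$ with $Q^\sharp\not\subseteq R$: we take $Q=R$ if $R$ is exchange-connected, and use Lemma~\ref{lem:symmetric} if $R$ is symmetric. Proposition~\ref{prop:lower} gives $\NRD(R,n)/n\to\infty$, so (1) and (2) fail. By Lemma~\ref{lem:nomaltsev}, so do (3) and (4).

Condition (6) implies (5) by Observation~\ref{obs:hull}. Conversely, let $R$ be symmetric and affine. By Lemma~\ref{lem:symmetric}, a tuple lies in $R$ exactly when its histogram vanishes in $\Z^D/\langle h(R)\rangle$. Choose a finite quotient $A$ in which the finitely many histograms of tuples outside $R$ remain non-zero. Taking $f(a)$ to be the class of the basis vector $a$ gives (6).
\end{proof}

\begin{remark}
The criterion is effective. For a symmetric relation, one tests whether a forbidden histogram is an integer combination of allowed ones. In particular, the relations of Example~\ref{ex:grid} have superlinear non-redundancy for every $r\geq3$, although they are closed under the partial Mal'tsev operation.
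\end{remark}

\section{Conclusions and future work}

For symmetric and for exchange-connected relations, linear non-redundancy, linear chain length and the existence of a Mal'tsev extension all coincide with definability by an equation in a finite abelian group. Proposition~\ref{prop:lower} also gives a necessary condition for an arbitrary relation to have linear non-redundancy: it must contain the affine hull of each of its exchange-connected subrelations.

We have not proved the conjecture for arbitrary relations. Proposition~\ref{prop:realise} holds in full generality, but Lemma~\ref{lem:value} requires changing one track while fixing the others. This is unavailable when distinct tuples of the relation differ in many coordinates. A general argument must also use the order in which cancellations take place, since there are relations that have a Mal'tsev extension and are not affine~\cite{BGJLW25}.

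Our lower bound depends on the size of acyclic groups, and we have not estimated its rate. It remains to determine which symmetric relations have non-redundancy $n^{1+o(1)}$.

\begin{thebibliography}{BGJLW26}

\bibitem[BCK20]{BCK20}
C.~Bessiere, C.~Carbonnel and G.~Katsirelos, \emph{Chain length and CSPs learnable with few queries}, Proc. AAAI, 2020.

\bibitem[BG25]{BG25}
J.~Brakensiek and V.~Guruswami, \emph{Redundancy is all you need}, Proc. STOC, 2025; arXiv:2411.03451.

\bibitem[BGJLW25]{BGJLW25}
J.~Brakensiek, V.~Guruswami, B.~M.~P. Jansen, V.~Lagerkvist and M.~Wahlstr\"om, \emph{The richness of CSP non-redundancy}, arXiv:2507.07942, 2025.

\bibitem[BGJLW26]{BGJLW26}
J.~Brakensiek, V.~Guruswami, B.~M.~P. Jansen, V.~Lagerkvist and M.~Wahlstr\"om, \emph{Super-linear lower bounds for CSP non-redundancy via shrinking instances}, arXiv:2605.19055, 2026.

\bibitem[BGP26]{BGP26}
J.~Brakensiek, V.~Guruswami and A.~Putterman, \emph{The reach of Abelian covers in hypergraphs}, arXiv:2609.36761, 2026.

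\bibitem[Car22]{Car22}
C.~Carbonnel, \emph{On redundancy in constraint satisfaction problems}, Proc. CP, 2022.

\bibitem[CJP20]{CJP20}
H.~Chen, B.~M.~P. Jansen and A.~Pieterse, \emph{Best-case and worst-case sparsifiability of Boolean CSPs}, Algorithmica \textbf{82} (2020); arXiv:1809.06171.

\bibitem[CO17]{CO17}
F.~Canavoi and M.~Otto, \emph{Common knowledge and multi-scale locality analysis in Cayley structures}, Proc. LICS, 2017.

\bibitem[ES63]{ES63}
P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963).

\bibitem[KP13]{KP13}
O.~Kl\'{\i}ma and L.~Pol\'ak, \emph{Alternative automata characterization of piecewise testable languages}, Proc. DLT, 2013.

\bibitem[KPS24]{KPS24}
S.~Khanna, A.~Putterman and M.~Sudan, \emph{Characterizations of sparsifiability for affine CSPs and symmetric CSPs}, arXiv:2404.06327, 2024.

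\bibitem[LW20]{LW20}
V.~Lagerkvist and M.~Wahlstr\"om, \emph{Sparsification of SAT and CSP problems via tractable extensions}, ACM Trans. Comput. Theory \textbf{12} (2020).

\bibitem[Ott12]{Ott12}
M.~Otto, \emph{Highly acyclic groups, hypergraph covers, and the guarded fragment}, J. ACM \textbf{59} (2012).

\bibitem[Ott18]{Ott18}
M.~Otto, \emph{Acyclicity in finite groups and groupoids}, arXiv:1806.08664, 2018, revised 2024.

\bibitem[Sim75]{Sim75}
I.~Simon, \emph{Piecewise testable events}, Automata Theory and Formal Languages, Lecture Notes in Comput. Sci. \textbf{33}, Springer, 1975, 214--222.

\bibitem[SV26a]{SV26a}
A.~Sharma and S.~Velusamy, \emph{Characterizing streaming decidability of CSPs via non-redundancy}, arXiv:2604.21922, 2026.

\bibitem[SV26b]{SV26b}
A.~Sharma and S.~Velusamy, \emph{Non-redundancy of low-arity symmetric Boolean CSPs}, arXiv:2605.14007, 2026.

\bibitem[WHKN19]{WHKN19}
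A.~Bene Watts, A.~W. Harrow, G.~Kanwar and A.~Natarajan, \emph{Algorithms, bounds, and strategies for entangled XOR games}, Proc. ITCS, 2019.

\end{thebibliography}

\end{document}
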